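\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bfB}{\mathbf{B}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\numberwithin{equation}{section}

\title[Matrix inequalities for partially convex free sets]{Linear and bilinear matrix inequalities for partially convex free semialgebraic sets}
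\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Helton and McCullough says that a matrix convex set cut out by a noncommutative polynomial inequality is the solution set of one linear matrix inequality (``LMI''). The inequalities of linear systems theory, however, are usually convex in only some of their variables. We prove the Helton--McCullough theorem in this setting. If a free semialgebraic set in variables $(a,x)$ is convex in $x$ for each fixed $a$, then a single LMI in $x$, with coefficients that are noncommutative rational functions of $a$, describes the closure of every nonempty slice in every dimension. We also prove that every $xy$-convex free semialgebraic set is a union of connected components of the solution set of one bilinear matrix inequality. Both proofs test convexity on dilations of a boundary point, which are either nontrivial in only one group of variables or have orthogonal defect spaces. Examples show that the corresponding statements fail for $y^2$-pencils and for sets which are merely separately convex.
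\end{abstract}

\subjclass[2020]{47A63, 14P10, 46L07, 47A20, 52A30}
\keywords{noncommutative convexity, partial convexity, linear matrix inequality, bilinear matrix inequality, free semialgebraic set, dilation}

\maketitle

\section{Introduction}\label{sec:intro}

Convexity is far more rigid for matrices of all sizes than it is for scalars. A matrix convex set has a level for each matrix size, and is closed under direct sums and compressions. The basic example is the solution set of a \emph{linear matrix inequality}, or LMI,
\[
B_0\otimes I+\sum_j B_j\otimes X_j\ge 0.
\]
Effros and Winkler \cite{EW} showed that every closed matrix convex set containing the origin is cut out by a family of LMIs, which may be infinite. Helton and McCullough \cite{HM} proved that one LMI is enough when the set is bounded and is defined by a noncommutative polynomial inequality. Nothing of the kind holds for convex semialgebraic subsets of $\R^n$ \cite{HV}.

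Much of the motivation for this theorem comes from linear systems engineering, where a design problem leads to a polynomial inequality in matrices whose form does not depend on their size \cite{dOHMP}. These inequalities involve two kinds of variables. There are parameters $a$, which describe the system, and unknowns $x$, which are to be designed. For instance, the Riccati inequality
\[
a_1x+xa_1+xa_2^2x+a_3<0
\]
defines a convex set of $x$ for each fixed $a$, but is not jointly convex. So the Helton--McCullough theorem does not apply to it. The problem that the applications pose is the following. \emph{If a dimension-free polynomial inequality has convex solution sets in $x$, can it be replaced by a dimension-free LMI in $x$, with coefficients computed from $a$?}

There has been a good deal of work on this problem. Hay, Helton, Lim, and McCullough \cite{HHLM} classified the polynomials which are convex in $x$ as \emph{functions}, and Jury, Klep, Mancuso, McCullough, and Pascoe \cite{JKMMP2} did so for rational functions. Convexity of a function is a much stronger assumption than convexity of one solution set. For sets, Dym, Helton, and McCullough \cite{DHM} showed that a polynomial with convex level slices has degree at most two in $x$, under irreducibility and other hypotheses. The theory of $\Gamma$-convexity in \cite{JKMMP1} includes both convexity in $x$ and a notion called $xy$-convexity, which is modelled on \emph{bilinear matrix inequalities}, or BMIs. That paper proves an Effros--Winkler theorem for $\Gamma$-convex sets, and finds a single defining inequality for the sets $1-x^2-y^{2d}\ge 0$. It leaves open whether one inequality suffices for a general $\Gamma$-convex free semialgebraic set. See \cite{KMS} for further developments. As far as we know, neither the LMI problem nor its BMI counterpart has been settled.

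Our starting point is an idea of Humeniuk \cite{Hum}. In proving a Jensen inequality for separately convex noncommutative functions, he showed that convexity in one variable is detected by dilations which are trivial in all of the other variables. Several variables are then treated by a chain of such steps, in analogy with Fubini's theorem. We apply this idea to the boundary of a set, in place of the values of a function. A boundary point cannot be moved into the set by a dilation that is nontrivial only in $x$, and we show that this forces an LMI.

\subsection{Main Results}

A \emph{free semialgebraic set} $D$ (Definition \ref{def:semialgebraic}) is, for example, the set of all tuples of selfadjoint matrices on which a selfadjoint matrix polynomial $p$ with $p(0)$ invertible is positive definite. The component of the origin in this set is another example. If the variables are split as $(a,x)$, we write
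\[
D_A=\{X\mid (A,X)\in D\}
\]
for the \emph{slice} of $D$ over a tuple $A$.

\begin{thm}\label{thm:main_lmi}
Let $D$ be a free semialgebraic set in variables $(a,x)$, all of whose slices $D_A$ are convex. Then there are a selfadjoint linear pencil $\Lambda(a,x)$ and a rectangular linear pencil $C(a)$ with the following property. Whenever $A$ is a tuple of any size with $D_A\ne\emptyset$, the matrix $C(A)$ is surjective and
\[
\overline{D_A}=\{X\mid \Pi(A)\Lambda(A,X)\Pi(A)\ge 0\},
\]
where
\[
\Pi(a)=I-C(a)^\ast\big(C(a)C(a)^\ast\big)^{-1}C(a).
\]
The slice $D_A$ is the interior of this set.
\end{thm}

The expression $\Pi(a)\Lambda(a,x)\Pi(a)$ is affine in $x$ and rational in $a$, and it does not depend on the size of the matrices. So the answer to the problem above is yes. Since $\Pi(A)$ is the projection onto $\ker C(A)$, the inequality says that $\Lambda(A,X)$ is positive semidefinite on $\ker C(A)$. This is the null space form of an LMI familiar from $H^\infty$ control \cite{GA}. We assume no boundedness, connectedness, or irreducibility, and $A$ need not be generic. When there are no parameters, we recover the theorem of \cite{HM} over the complex field.

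For convexity in $x$, the inequalities used in \cite{JKMMP1} have the special form
\[
M_0+M_1x+M_2a+M_3a^2\ge 0,
\]
and are called $y^2$-pencils there. Example \ref{eg:no_y2} gives a bounded free semialgebraic set, convex in $x$, which no single inequality of this form defines. So the question for general $\Gamma$ has a negative answer.

\subsection{Connection to Bilinear Matrix Inequalities}

Now split the variables into any number of groups. A \emph{bilinear pencil} is a polynomial
\[
M(z)=M_0+\sum_j M_jz_j+\sum_{i\not\sim j}M_{ij}z_iz_j,
\]
where $i\not\sim j$ means that $z_i$ and $z_j$ belong to different groups. A BMI is an inequality $M>0$ with $M$ a selfadjoint bilinear pencil. Its solution set is closed under those compressions for which the defect spaces of different groups are orthogonal. We call a set with this property \emph{bilinearly convex} (Definition \ref{def:convexities}). For two groups, this is $xy$-convexity in the sense of \cite{JKMMP1}. The same orthogonality appears in \cite[Definition 4.13]{Hum}, as the condition on words of length one in the definition of a free product ucp map.

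\begin{thm}\label{thm:main_bmi}
Let $D$ be a bilinearly convex free semialgebraic set. Then there is a selfadjoint bilinear pencil $M$ which is positive definite on $D$ and singular at every boundary point of $D$. Hence, at every level, $D$ is a union of connected components of $\{Z\mid M(Z)>0\}$.
\end{thm}

In particular, suppose that $D$ is the component of the origin in $\{p>0\}$, which is the setting of \cite{HM}. If $D$ is bilinearly convex, then it is also the component of the origin in the solution set of one BMI. If $D$ is stable under setting a group of variables equal to zero, then $D$ is the entire solution set of a BMI (Corollary \ref{cor:balanced}). Example \ref{eg:separately_not_bmi} shows that bilinear convexity cannot be weakened to separate convexity. We do not know whether passing to components is ever necessary.

\begin{ques}\label{ques:components}
Is every bilinearly convex set of the form $\{p>0\}$ the entire solution set of a BMI?
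\end{ques}

Besides \cite{Hum}, the proofs owe something to several earlier works. We use the factorization theory of Klep and Vol\v{c}i\v{c} \cite{KV} and of Helton, Klep, and Vol\v{c}i\v{c} \cite{HKV}, which was applied to jointly convex sets in \cite{HKMV}. Working with a kernel vector whose components are linearly independent goes back to \cite{CHSY}, and choosing a boundary point which dominates all others is an idea from \cite{HM}. Proposition \ref{prop:positivity} is an analogue for sets of the positivity condition behind the butterfly realizations of \cite{JKMMP2}.

\section{Background}\label{sec:background}

\subsection{Free Semialgebraic Sets}

Let $z=(z_1,\ldots,z_g)$ be freely noncommuting selfadjoint variables, and let $\bbH_n$ be the space of selfadjoint complex $n\times n$ matrices. A matrix polynomial $p=\sum_w p_ww$, where $w$ runs over words in $z$, is evaluated at $Z\in\bbH_n^g$ by
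\[
p(Z)=\sum_w p_w\otimes w(Z).
\]
We identify a constant matrix $B$ with $B\otimes I_n$, and write $T>0$ if $T$ is positive definite. Closures and boundaries are taken level by level.

\begin{defn}\label{def:semialgebraic}
A \emph{free semialgebraic set} is a graded set $D=\coprod_{n\ge 1}D(n)$, with $D(n)\subseteq \bbH_n^g$, such that
\begin{itemize}
\item[(i)] $D$ is closed under direct sums, and
\item[(ii)] there is a square matrix polynomial $p$, with $p(0)$ invertible, such that each $D(n)$ is a union of connected components of
\[
\{Z\in\bbH_n^g\mid \det p(Z)\ne 0\}.
\]
\end{itemize}
\end{defn}

Each level $D(n)$ is open, and a point $Z\in\overline{D(n)}$ belongs to $D(n)$ exactly when $\det p(Z)\ne 0$. Because the unitary group is connected, $D$ is invariant under unitary conjugation.

\begin{eg}
If $p$ is selfadjoint and $p(0)$ is invertible, then $\{p>0\}$ is a free semialgebraic set. If $p(0)>0$, so is the set whose $n$th level is the component of $0$ in $\{p>0\}$. Finitely many inequalities are handled by taking direct sums of polynomials. It is enough for $p$ to be invertible at some scalar point, since our hypotheses and conclusions are unchanged by a translation of the variables.
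\end{eg}

\subsection{Dilations and Notation}

Fix a partition of the variables into $r$ groups. A tuple $Y$ \emph{dilates} $Z$ if $Z_j=V^\ast Y_jV$ for all $j$, for some isometry $V$. Up to a unitary, this means that
\begin{equation}\label{eq:dilation}
Y_j=\begin{pmatrix} Z_j & H_j^\ast\\ H_j & W_j\end{pmatrix},\qquad j=1,\ldots,g.
\end{equation}
We call $\ran H_j$ the $j$th \emph{defect space}. The dilation is \emph{trivial} in $z_j$ if $H_j=0$. It is \emph{orthogonal} if $H_i^\ast H_j=0$ whenever $i\not\sim j$, or equivalently if
\[
V^\ast Y_iY_jV=Z_iZ_j\qquad\text{whenever } i\not\sim j.
\]
For an orthogonal dilation and a bilinear pencil $M$, we therefore have
\begin{equation}\label{eq:compress}
(I\otimes V)^\ast M(Y)(I\otimes V)=M(Z).
\end{equation}

\begin{defn}\label{def:convexities}
Let $D$ be a free semialgebraic set. We say that $D$ is \emph{convex in a group} of variables if it contains the segment joining any two of its points which differ only in that group. It is \emph{separately convex} if it is convex in every group. It is \emph{bilinearly convex} if $Z\in D$ whenever $Z$ has an orthogonal dilation in $D$.
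\end{defn}

The next statement is the version for sets of \cite[Proposition 4.4]{Hum}. The proof is the same, and comes from \cite{DK}.

\begin{prop}\label{prop:one_group}
Let $D$ be a free semialgebraic set.
\begin{itemize}
\item[(i)] Suppose that $D$ is convex in one group of variables, and that $Y\in D$ is a dilation \eqref{eq:dilation} which is trivial in all variables outside that group. Then $Z\oplus W\in D$.
\item[(ii)] If $D$ is bilinearly convex, then $D$ is separately convex.
\end{itemize}
\end{prop}

\begin{proof}
For (i), let $U=I\oplus(-I)$. The points $Y$ and $UYU$ of $D$ differ only in the given group, and their midpoint is $Z\oplus W$.

For (ii), suppose $Z,Z'\in D$ differ in only one group, and let $0\le t\le 1$. The isometry $V\xi=\sqrt{t}\,\xi\oplus\sqrt{1-t}\,\xi$ compresses $Z\oplus Z'$ to $tZ+(1-t)Z'$. This dilation is trivial outside one group, so it is orthogonal.
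\end{proof}

\subsection{Linear Pencils}

A \emph{linear pencil} is a matrix polynomial of degree at most one. A \emph{monic} pencil
\[
L(z)=I_d-\sum_{j=1}^g E_jz_j
\]
is \emph{irreducible} if the nonempty products of $E_1,\ldots,E_g$ span $M_d(\C)$. In this case $L^\ast(z)=I_d-\sum_jE_j^\ast z_j$ is irreducible too. Two monic pencils are \emph{similar} if their coefficients are simultaneously similar. We need the following two results.

\begin{thm}[\cite{HKV,KV}]\label{thm:irreducible}
Let $L$ and $L'$ be irreducible monic pencils.
\begin{itemize}
\item[(i)] For all sufficiently large $n$, the polynomial $Z\mapsto\det L(Z)$ on $M_n(\C)^g$ is irreducible.
\item[(ii)] If $\det L(Z)=\det L'(Z)$ for all $n$ and all $Z\in M_n(\C)^g$, then $L$ and $L'$ are similar.
\end{itemize}
\end{thm}

Adding a zero block to $Z$ does not change $\det L(Z)$. So if $L$ and $L'$ are not similar, their determinants differ at all large levels. Both determinants equal $1$ at the origin, so they are then coprime at all large levels.

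If $p(0)$ is invertible, the standard linearization of $p$ gives a monic pencil $L$ with $\det p(Z)=\det p(0)^n\det L(Z)$ on $M_n(\C)^g$, see \cite{HKV}. By Burnside's theorem, $L$ is similar to a block triangular pencil whose diagonal blocks are irreducible or equal to the scalar $1$. Discarding repeated blocks, we obtain pairwise non-similar irreducible monic pencils $L_1,\ldots,L_s$ such that
\begin{equation}\label{eq:factors}
\det p(Z)=0\iff \det L_i(Z)=0\text{ for some } i.
\end{equation}

\section{Dilations of Boundary Points}\label{sec:boundary}

Throughout this section $D$ is a free semialgebraic set, with $p$ as in Definition \ref{def:semialgebraic} and $L_1,\ldots,L_s$ as in \eqref{eq:factors}. We write $f_i=\det L_i$. No convexity is assumed yet.

\subsection{Active pencils}

\begin{defn}\label{def:active}
A point $Z\in\partial D$ is a \emph{simple boundary point} for $L_i$ if $f_i(Z)=0$, the differential of $f_i$ at $Z$ is nonzero, and $f_k(Z)\ne 0$ for all $k\ne i$. The pencil $L_i$ is \emph{active} if it has a simple boundary point and is similar to $L_i^\ast$.
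\end{defn}

At large levels, the remaining pencils are unable to separate $D$ from anything else.

\begin{prop}\label{prop:inactive}
Let $Z\in\partial D(n)$, and suppose that every active pencil is invertible at $Z$. Then for all large $k$ there is an open ball $U$ about $Z^{\oplus k}$ such that
\[
\{Y\in U\mid \det p(Y)\ne 0\}\subseteq D.
\]
\end{prop}

\begin{proof}
Put $m=kn$. We take $k$ so large that, at level $m$, the determinants of the pencils $L_i$ and $L_i^\ast$ are irreducible, and are coprime for non-similar pencils. Let $\Sigma\subseteq M_m(\C)^g$ be the union of
\begin{itemize}
\item the sets $\{f_i=f_l=0\}$, for $i\ne l$,
\item the sets $\{f_i=0,\ df_i=0\}$, and
\item the sets $\{f_i=\det L_i^\ast=0\}$, for those $i$ with $L_i$ not similar to $L_i^\ast$.
\end{itemize}
Each of these algebraic sets has complex codimension at least two. Since $\bbH_m^g$ is a real form of $M_m(\C)^g$, the real algebraic set $\Sigma\cap\bbH_m^g$ has real codimension at least two.

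Choose an open ball $U\subseteq \bbH_m^g$ about $Z^{\oplus k}$ on which all active pencils are invertible. Suppose $Y\in U\setminus\Sigma$ is a boundary point of $D$. Then $f_i(Y)=0$ for some $i$, and $Y$ is a simple boundary point for $L_i$. Also $\det L_i^\ast(Y)=\overline{f_i(Y)}=0$, so $L_i$ is similar to $L_i^\ast$. Thus $L_i$ is active, contrary to the choice of $U$.

So $U\setminus\Sigma$ does not meet $\partial D$. It is connected and dense in $U$, by the codimension bound. It meets $D$, because $D$ is open and $Z^{\oplus k}\in\overline{D}$. Hence $U\setminus\Sigma\subseteq D$, and $U\subseteq\overline{D}$. The claim follows, since a point of $\overline{D}$ where $\det p\ne0$ lies in $D$.
\end{proof}

For the rest of the section, fix an active pencil $L=I_d-\sum_jE_jz_j$. There is an invertible matrix $J$ with $JE_j=E_j^\ast J$ for all $j$. Taking adjoints shows that $J^\ast$ satisfies the same equations. So $J^{-1}J^\ast$ commutes with every $E_j$, and is a scalar, necessarily of modulus one. After rescaling, we may assume $J=J^\ast$. Then
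\begin{equation}\label{eq:Lambda}
\Lambda(z):=JL(z)=J-\sum_{j=1}^gB_jz_j,\qquad B_j=JE_j=B_j^\ast,
\end{equation}
is a selfadjoint pencil, which is invertible on $D$. We remain free to replace $J$ by $-J$. Irreducibility of $L$ implies that
\begin{equation}\label{eq:span}
\ran B_1+\cdots+\ran B_g=\C^d.
\end{equation}
For a tuple $H$ of matrices of a common size, possibly rectangular, write $B(H)=\sum_jB_j\otimes H_j$.

Let $Z$ be a simple boundary point for $L$. The differential of $\det\Lambda$ at $Z$ is nonzero, so $\adj\Lambda(Z)\ne0$ and $\ker\Lambda(Z)$ is one dimensional. For $Y$ near $Z$, let $\lambda(Y)$ be the eigenvalue of $\Lambda(Y)$ closest to zero. It is a simple eigenvalue, so $\lambda$ is real analytic. Near $Z$, the function $\det\Lambda$ is $\lambda$ times a nonvanishing function, so $d\lambda(Z)\ne 0$. We say that $Z$ \emph{has sign} $\varepsilon\in\{1,-1\}$ if all points $Y$ near $Z$ with $\varepsilon\lambda(Y)>0$ belong to $D$.

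\begin{prop}\label{prop:sign}
Let $Z$ be a simple boundary point for $L$.
\begin{itemize}
\item[(i)] The point $Z$ has at least one sign.
\item[(ii)] Every $Y$ near $Z$ with $\lambda(Y)=0$ is a simple boundary point for $L$.
\item[(iii)] If $Z$ has sign $\varepsilon$ and $W\in D$, then $Z\oplus W$ is a simple boundary point for $L$ with sign $\varepsilon$.
\end{itemize}
\end{prop}

\begin{proof}
Take a small neighbourhood of $Z$ on which the other pencils $L_k$ are invertible, and which is a box in a coordinate system having $\lambda$ as one coordinate. In this box, $\{\det p\ne0\}$ is the union of the two connected sets $\{\lambda>0\}$ and $\{\lambda<0\}$. One of them meets $D$, and so lies in $D$. This proves (i). The points of the box where $\lambda=0$ lie in the closure of both sets and are not in $D$, which gives (ii).

For (iii), we have $f_k(Y\oplus W)=f_k(Y)f_k(W)$ and $f_k(W)\ne0$ for all $k$. Also $Z\oplus W$ lies in $\overline{D}$. So it is a simple boundary point. The set $\{\varepsilon\lambda>0\}$ in a box about $Z\oplus W$ contains the points $Y\oplus W$, for $Y$ near $Z$ with $\varepsilon\lambda(Y)>0$. These points are in $D$, so the whole set is.
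\end{proof}

\subsection{Moving a boundary point inside}

Write a vector $u\in\C^d\otimes\C^n$ as $u=\sum_\alpha e_\alpha\otimes u_\alpha$, where $e_1,\ldots,e_d$ is the standard basis. Set
\[
\ran u=\spn\{u_1,\ldots,u_d\}\subseteq\C^n,\qquad
\supp u=\{(I\otimes\xi^\ast)u\mid \xi\in\C^n\}\subseteq\C^d.
\]
Both spaces have dimension equal to the rank of $u$, viewed as a $d\times n$ matrix. In particular, $\supp u=\C^d$ if and only if $u_1,\ldots,u_d$ are linearly independent.

\begin{prop}\label{prop:full_support}
There is a simple boundary point $Z$ for $L$ such that $\ker \Lambda(Z)=\C v$ with $\supp v=\C^d$.
\end{prop}

\begin{proof}
Among the simple boundary points for $L$ at all levels, choose $Z\in\partial D(n)$ so that the support $\calV$ of its kernel vector $v$ has the largest possible dimension. We will show that $\calV$ is invariant for every $E_j$.

Let $W\in D(n)$ and $H\in M_n(\C)^g$. Fix $\Delta\in\bbH_n^g$ such that the derivative of $\lambda$ at $Z$ in the direction $\Delta$ is nonzero. By the implicit function theorem at $Z\oplus W$, there is a function $\sigma(t)$, tending to $0$ as $t\to0$, such that
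\[
Y_t=\begin{pmatrix} Z+\sigma(t)\Delta & tH^\ast\\ tH & W\end{pmatrix}
\]
satisfies $\lambda(Y_t)=0$ for all small real $t$. By Proposition \ref{prop:sign}, each $Y_t$ is a simple boundary point. Choose kernel vectors $v_t\oplus v_t'$ for $\Lambda(Y_t)$ which converge to $v\oplus 0$. The second block row of the kernel equation reads
\[
\Lambda(W)v_t'=tB(H)v_t.
\]
For $t\ne0$, the vector $v_t\oplus t^{-1}v_t'$ has the same support as $v_t\oplus v_t'$, and so has rank at most $\dim\calV$. As $t\to0$, it converges to
\[
v\oplus\Lambda(W)^{-1}B(H)v.
\]
This limit also has rank at most $\dim \calV$, and its support contains $\calV$. Therefore
\[
\adj(\Lambda(W))\,B(H)v\in\calV\otimes\C^n.
\]

This is a polynomial condition on $W$, and it holds on the nonempty open set $D(n)$. Hence it holds at $W=0$, and $J^{-1}B(H)v\in\calV\otimes\C^n$ for every $H$. Take $H_j=\eta\xi^\ast$ with $\eta\ne0$, and let the other entries of $H$ be zero. We find that
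\[
J^{-1}B_j(I\otimes\xi^\ast)v\in\calV
\]
for all $\xi$. Thus $E_j\calV\subseteq\calV$ for all $j$, and irreducibility gives $\calV=\C^d$.
\end{proof}

The next theorem is the main tool for both of our results. A negative direction for $\Lambda^{-1}$, at any point of $D$, lets us dilate a boundary point into $D$ with prescribed defect spaces.

\begin{thm}\label{thm:dilate}
After replacing $J$ by $-J$ if necessary, there is a point $Z\in\partial D$ with the following property. Let $W\in D(m)$ and $u^1,\ldots,u^g\in\C^d\otimes\C^m$, and suppose that $w=\sum_jB_ju^j$ satisfies
\[
\langle\Lambda(W)^{-1}w,w\rangle<0.
\]
Then $D$ contains a dilation \eqref{eq:dilation} of $Z$, with lower corner $W$, such that $\ran H_j=\ran u^j$ for every $j$.
\end{thm}

\begin{proof}
Take $Z\in\partial D(n)$ and a unit vector $v=\sum_\alpha e_\alpha\otimes v_\alpha$ as in Proposition \ref{prop:full_support}. Choose the sign of $J$ so that $Z$ has sign $1$. Since $v_1,\ldots,v_d$ are linearly independent, we can define $H_j:\C^n\to\C^m$ by
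\[
H_jv_\alpha=u^j_\alpha,\qquad H_j=0\text{ on }(\ran v)^\perp.
\]
Then $\ran H_j=\ran u^j$ and $B(H)v=w$. Put
\[
Y_t=\begin{pmatrix} Z & tH^\ast\\ tH & W\end{pmatrix},
\quad\text{so that}\quad
\Lambda(Y_t)=\begin{pmatrix}\Lambda(Z) & -tB(H)^\ast\\ -tB(H) & \Lambda(W)\end{pmatrix}.
\]
At $t=0$, zero is a simple eigenvalue with eigenvector $v\oplus0$. The perturbation is off-diagonal, so the first order term of $\lambda(Y_t)$ vanishes, and the second order perturbation formula gives
\[
\lambda(Y_t)=-t^2\langle\Lambda(W)^{-1}w,w\rangle+O(t^3).
\]
This is positive for small $t\ne0$. By Proposition \ref{prop:sign}, the point $Z\oplus W$ has sign $1$. So $Y_t\in D$ for small $t\ne 0$.
\end{proof}

From now on, the \emph{selfadjoint form} of an active pencil means the pencil $\Lambda$ in \eqref{eq:Lambda}, with the sign chosen as in Theorem \ref{thm:dilate}.

\section{Linear Matrix Inequalities for Partially Convex Sets}\label{sec:lmi}

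\subsection{The commutative case}

Theorem \ref{thm:main_lmi} has no counterpart at a fixed matrix size, even without parameters.

\begin{eg}\label{eg:tv}
The set $\{1-x_1^4-x_2^4\ge0\}\subseteq\R^2$ is convex. Its boundary is an irreducible curve of degree four, which meets each line through the origin in only two real points. By the line test of Helton and Vinnikov \cite{HV}, it is not the solution set of an LMI.
\end{eg}

The missing ingredient at a fixed size is the freedom to dilate. In Theorem \ref{thm:dilate}, the points $Z$ and $W$ may have unrelated parameters and unrelated sizes. This lets the convexity of $D$ over one value of the parameters control $\Lambda$ over all the others.

\subsection{Noncommutative analogue}

In this subsection the variables form two groups $(a,x)$, and $D$ is a free semialgebraic set which is convex in $x$. For the selfadjoint form $\Lambda=J-\sum_jB_jz_j$ of an active pencil, let
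\[
\calW=\sum_{z_j\text{ in }x}\ran B_j\subseteq\C^d,
\]
and let $P$ be the orthogonal projection onto $\calW$.

\begin{prop}\label{prop:positivity}
For every active pencil and every $W\in D$,
\[
P\Lambda(W)^{-1}P\ge0.
\]
\end{prop}

\begin{proof}
If not, there are $W\in D(m)$ and $w\in\calW\otimes\C^m$ with $\langle\Lambda(W)^{-1}w,w\rangle<0$. Write $w=\sum_jB_ju^j$, with $u^j=0$ whenever $z_j$ is a parameter. Theorem \ref{thm:dilate} gives a dilation in $D$ of a boundary point $Z$, which is trivial in all of the parameters. By Proposition \ref{prop:one_group}, $Z\oplus W\in D$. This is impossible, because $\det p(Z)=0$.
\end{proof}

\begin{prop}\label{prop:slice_boundary}
Suppose that $D_A\ne\emptyset$ and $X_0\in\partial D_A$. Then some active pencil is singular at $(A,X_0)$.
\end{prop}

\begin{proof}
The point $Z=(A,X_0)$ lies in $\partial D$. Suppose that all active pencils are invertible there. Take $k$ and $U$ as in Proposition \ref{prop:inactive}, and write $Z^{\oplus k}=(A',X')$. Since $D_A\ne\emptyset$, we have $D_{A'}\ne\emptyset$. So the polynomial $X\mapsto\det p(A',X)$ is not identically zero. Hence there is a small $\Delta$ such that $\det p$ is nonzero at both of the points $(A',X'\pm\Delta)\in U$. These points lie in $D$, and so does their midpoint $Z^{\oplus k}$. This contradicts $\det p(Z)=0$.
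\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_lmi}]
First fix one active pencil, with selfadjoint form $\Lambda$. Let $Q$ be an isometry with range $\calW^\perp$, and set
\[
C(a)=Q^\ast\Lambda(a,x).
\]
This does not depend on $x$, because $Q^\ast B_j=0$ whenever $z_j$ is in $x$. (If $\calW=\C^d$, then $C$ has no rows and $\Pi=I$.) Let $A$ be a tuple of $n\times n$ matrices with $D_A\ne\emptyset$. Since $\Lambda(A,X)$ is invertible for $X\in D_A$, the matrix $C(A)$ is surjective. So $\Pi(A)$ is defined, and is the projection onto $\ker C(A)$.

Let $X\in D_A$ and $v\in\ker C(A)$. Then $w:=\Lambda(A,X)v$ lies in $\calW\otimes\C^n$, and Proposition \ref{prop:positivity} gives
\begin{equation}\label{eq:form}
\langle\Lambda(A,X)v,v\rangle=\langle P\Lambda(A,X)^{-1}Pw,w\rangle\ge0.
\end{equation}
Thus $\Pi(A)\Lambda(A,X)\Pi(A)\ge0$ for all $X\in\overline{D_A}$.

Suppose next that $\Lambda(A,X_0)v=0$ for some $X_0$ and some $v\ne0$. Then $v\in\ker C(A)$. We claim that
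\begin{equation}\label{eq:strict}
\langle\Lambda(A,X)v,v\rangle>0\qquad\text{for all }X\in D_A.
\end{equation}
If equality holds in \eqref{eq:form}, then the positive matrix $P\Lambda(A,X)^{-1}P$ annihilates $w$. This says that $Pv=0$. For $z_j$ in $x$, the matrix $B_j$ is selfadjoint with range in $\calW$, so $B_j=B_jP$. Therefore $(B_j\otimes T)v=0$ for every matrix $T$, and
\[
\Lambda(A,X)v=\Lambda(A,X_0)v=0.
\]
This is impossible, since $\Lambda$ is invertible on $D$. So \eqref{eq:strict} holds.

Now let $\Lambda$ and $C$ denote the direct sums of the pencils just considered, taken over all active pencils. (If there are none, take $\Lambda=1$ and let $C$ have no rows.) We have shown that $\Pi(A)\Lambda(A,X)\Pi(A)\ge0$ on $\overline{D_A}$. Conversely, suppose $X_1\notin\overline{D_A}$, and pick $X\in D_A$. The open segment from $X$ to $X_1$ contains a point $X_0\in\partial D_A$. By Proposition \ref{prop:slice_boundary} and \eqref{eq:strict}, there is $v\in\ker C(A)$ such that the affine function
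\[
X'\mapsto\langle\Lambda(A,X')v,v\rangle
\]
is positive at $X$ and zero at $X_0$. It is therefore negative at $X_1$, and the inequality fails at $X_1$. Finally, $D_A$ is open and convex, so it is the interior of its closure.
\end{proof}

\begin{rem}
The size of $\Lambda$ is at most that of any monic pencil which linearizes $p$, provided that some pencil is active. The theorem describes the nonempty slices, and makes no claim about the inequality at parameters $A$ with $D_A=\emptyset$. If $D$ is separately convex in several groups, then the theorem applies to each group in turn, with the same pencil $\Lambda$.
\end{rem}

The following example shows that the coefficients of $x$ must be allowed to depend on $a$, if the constant term is to be quadratic in $a$ as in \cite{JKMMP1}.

\begin{eg}\label{eg:no_y2}
Let $a$ and $x$ be single variables, and let
\[
D=\{(A,X)\mid \|A\|<1,\ \|X\|<3,\ \|AX\|<1\}.
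\]
This is the set $\{p>0\}$ for $p=(1-a^2)\oplus(9-x^2)\oplus(1-xa^2x)$. It is bounded, star-shaped about $0$, and convex in $x$. Let
\[
M(a,x)=M_0+M_1x+M_2a+M_3a^2
\]
have selfadjoint coefficients. We claim that $D$ is not a union of components of $\{M>0\}$, and that $\overline{D}\ne\{M\ge0\}$.

Suppose that either statement fails. Then $M\ge0$ on $D$. Put
\[
A_0=\begin{pmatrix}1/2&0\\0&0\end{pmatrix},\qquad X_0=\begin{pmatrix}0&2\\2&0\end{pmatrix}.
\]
The point $(A_0,tX_0)$ lies in $D$ exactly when $|t|<1$, and in $\overline{D}$ exactly when $|t|\le1$. So the pencil $t\mapsto M(A_0,tX_0)$, after its common kernel is removed, is positive definite at $t=0$ and singular at $t=1$. Hence there are a vector $\xi$ and a constant $c>0$ with
\[
\langle M(A_0,tX_0)\xi,\xi\rangle=c(1-t).
\]
For $s>0$, consider
\[
A_s=\begin{pmatrix}1/2&0&-s\\0&0&0\\-s&0&0\end{pmatrix},\qquad
X_s=\begin{pmatrix}0&2+s&0\\2+s&0&1\\0&1&0\end{pmatrix}.
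\]
Only the second column of $A_sX_s$ is nonzero, and
\[
\|A_sX_s\|^2=(1-s/2)^2+s^2(2+s)^2.
\]
So $(A_s,X_s)\in D$ for small $s$. Compressing $M(A_s,X_s)\ge0$ to the first two coordinates gives
\[
M\big(A_0,(1+s/2)X_0\big)+s^2M_3\otimes e_1e_1^\ast\ge0.
\]
Testing on $\xi$, we get $-cs/2+O(s^2)\ge0$, which is false for small $s$.
\end{eg}

\section{Connection to Bilinear Matrix Inequalities}\label{sec:bmi}

In this section the variables are split into $r$ groups, and $D$ is a bilinearly convex free semialgebraic set. The next two propositions are proved by changing one group of variables at a time, as in the Fubini type arguments of \cite{Hum}.

\begin{prop}\label{prop:bilinear_boundary}
At every point $Z\in\partial D$, some active pencil is singular.
\end{prop}

\begin{proof}
If not, Proposition \ref{prop:inactive} shows that the open set $D$ is dense in a ball about $Z'=Z^{\oplus k}$, for some $k$. A finite intersection of dense open sets is dense. So there is a small tuple $(\Delta_1,\ldots,\Delta_r)$, written by groups, such that all $2^r$ points
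\[
Z'+(\pm\Delta_1,\ldots,\pm\Delta_r)
\]
lie in $D$. By Proposition \ref{prop:one_group}, $D$ is separately convex. Averaging over the signs one group at a time gives $Z'\in D$, which contradicts $\det p(Z)=0$.
\end{proof}

\begin{prop}\label{prop:common_kernel}
Let $M=\sum_wM_ww$ be a selfadjoint bilinear pencil with $M\ge0$ on $D$, and let $\calN=\bigcap_w\ker M_w$. Then $M=M'\oplus0$ with respect to $\calN^\perp\oplus\calN$, and $M'>0$ on $D$.
\end{prop}

\begin{proof}
The set of coefficients of $M$ is closed under adjoints, so $\calN$ reduces each of them. Suppose $W\in D(n)$ and $M(W)\eta=0$. We must show that $\supp\eta\subseteq\calN$. Replacing $W$ by $W\oplus W$ and $\eta$ by $\eta\oplus0$, we may assume $n\ge2$.

Choose open balls $U_1,\ldots,U_r$, one for each group, with
\[
W\in U_1\times\cdots\times U_r\subseteq D.
\]
The function $q(Y)=\langle M(Y)\eta,\eta\rangle$ is nonnegative on this product, is affine in each group, and vanishes at $W$. A nonnegative affine function on an open ball which vanishes at one point is zero. So $q$ still vanishes after we change the first group of $W$, then the second, and so on. After $r$ steps, $q$ vanishes on the whole product, and positivity gives $M(Y)\eta=0$ there. Since $M$ is a polynomial, $M(Y)\eta=0$ for all $Y\in M_n(\C)^g$.

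Conjugating $Y$ by unitaries, which span $M_n(\C)$, shows that $M(Y)(I\otimes T)\eta=0$ for all $T\in M_n(\C)$. Hence, for $\xi\in\supp\eta$,
\[
\sum_wM_w\xi\otimes w(Y)=0\qquad\text{for all }Y\in M_n(\C)^g.
\]
For $n\ge2$, the algebra $M_n(\C)$ satisfies no polynomial identity of degree at most two. So $M_w\xi=0$ for every $w$.
\end{proof}

Now fix an active pencil, with selfadjoint form $\Lambda=J-\sum_jB_jz_j$ of size $d$. Let
\[
\bfB=\begin{pmatrix}B_1&\cdots&B_g\end{pmatrix}:\C^{dg}\to\C^d.
\]
This map is surjective by \eqref{eq:span}. Let $\calG$ be the real vector space of selfadjoint block matrices $\Gamma=(\Gamma_{ij})_{i,j=1}^g$, with $d\times d$ blocks, such that $\Gamma_{ij}=0$ whenever $z_i$ and $z_j$ are in the same group. The next proposition takes the place of Proposition \ref{prop:positivity}. Its proof is a version of the S-procedure \cite{PT}, in which direct sums supply the necessary convexity.

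\begin{prop}\label{prop:multiplier}
There is $\Gamma\in\calG$ such that
\[
N(W):=\bfB^\ast\Lambda(W)^{-1}\bfB+\Gamma\ge0\qquad\text{for all }W\in D.
\]
\end{prop}

\begin{proof}
For $W\in D(m)$ and $u=(u^1,\ldots,u^g)\in\C^{dg}\otimes\C^m$, put
\[
q(W,u)=\langle\Lambda(W)^{-1}\bfB u,\bfB u\rangle.
\]
Let $G(u)\in\calG$ be the Gram matrix of the $dg$ vectors $u^j_\alpha\in\C^m$, with the blocks for pairs of indices in the same group replaced by zero. Thus $G(u)=0$ exactly when $\ran u^i\perp\ran u^j$ for all $i\not\sim j$. Every real linear functional of $G(u)$ has the form $\langle\Gamma u,u\rangle$ for some $\Gamma\in\calG$. Define
\[
\calC=\{(q(W,u),G(u))\mid m\ge1,\ W\in D(m),\ u\in\C^{dg}\otimes\C^m\}\subseteq\R\times\calG.
\]

The set $\calC$ is a convex cone, since we can scale $u$ and take direct sums. Its projection to $\calG$ is surjective. Indeed, for $G\in\calG$ and large $c$, the matrix $G+cI$ is the Gram matrix of some vectors in $\C^m$ whenever $m\ge dg$, and $D(m)$ is nonempty for arbitrarily large $m$.

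We claim that $(-1,0)\notin\calC$. If $q(W,u)<0$ and $G(u)=0$, then Theorem \ref{thm:dilate} gives an orthogonal dilation in $D$ of a boundary point $Z$. Bilinear convexity then gives $Z\in D$, a contradiction.

By separation in finite dimensions, there is a nonzero linear functional $(t,G)\mapsto ct+\gamma(G)$ which is nonnegative on $\calC$ and nonpositive at $(-1,0)$. So $c\ge0$. If $c=0$, then $\gamma$ is nonnegative on all of $\calG$, and so is zero. Therefore $c>0$, and we may take $c=1$. Writing $\gamma(G(u))=\langle\Gamma u,u\rangle$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_bmi}]
Fix an active pencil, and take $\Gamma$ and $N$ as in Proposition \ref{prop:multiplier}. Let $T(z)$ be the block column with entries $I_dz_1,\ldots,I_dz_g$, so that $\Lambda(z)=J-\bfB T(z)$. Put
\[
K=J^{-1}\bfB,\qquad F(z)=I_{dg}-T(z)K,
\]
and define
\[
M(z)=K^\ast\Lambda(z)K+F(z)^\ast\Gamma F(z).
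\]
The quadratic part of $M$ is $K^\ast\big(\sum_{i\not\sim j}\Gamma_{ij}z_iz_j\big)K$. So $M$ is a selfadjoint bilinear pencil. We have
\begin{equation}\label{eq:intertwine}
\bfB F(z)=\Lambda(z)K,\qquad \det F(W)=\det\big(J^{-1}\Lambda(W)\big),
\end{equation}
where the second identity is $\det(I-TK)=\det(I-KT)$. It follows that for $W\in D$, the matrix $F(W)$ is invertible and
\[
M(W)=F(W)^\ast N(W)F(W)\ge0.
\]
Write $M=M'\oplus0$ as in Proposition \ref{prop:common_kernel}, so that $M'>0$ on $D$.

We claim that if $Z\in\partial D(n)$ and $\Lambda(Z)v=0$ with $v\ne0$, then $M'(Z)$ is singular. Put $\eta=T(Z)v$. Then $K\eta=J^{-1}\bfB T(Z)v=v$, and so
\[
F(W)\eta=T(Z-W)v\qquad\text{for all }W\in\bbH_n^g.
\]
Taking $W=Z$ gives $M(Z)\eta=K^\ast\Lambda(Z)v=0$. It remains to check that $\eta\notin\calN\otimes\C^n$. For $W\in D(n)$, equation \eqref{eq:intertwine} gives $\bfB F(W)\eta=\Lambda(W)v$, and therefore
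\[
M(W)\eta=F(W)^\ast\big(\bfB^\ast v+\Gamma T(Z-W)v\big).
\]
If $\eta\in\calN\otimes\C^n$, then the affine function $W\mapsto\bfB^\ast v+\Gamma T(Z-W)v$ vanishes on the nonempty open set $D(n)$, and hence everywhere. At $W=Z$ we obtain $\bfB^\ast v=0$. Since $\bfB$ is surjective, this forces $v=0$, a contradiction. The claim follows.

Take the direct sum of the pencils $M'$ over all active pencils, or the constant $1$ if there are none. It is positive definite on $D$. By the claim and Proposition \ref{prop:bilinear_boundary}, it is singular at every boundary point of $D$. So each $D(n)$ is both open and closed in the set where this pencil is positive definite.
\end{proof}

\begin{cor}\label{cor:balanced}
Let $D$ be a nonempty free semialgebraic set which is stable under replacing any one group of variables by zero. Then $D$ is bilinearly convex if and only if $D=\{\widehat{M}>0\}$ for some selfadjoint bilinear pencil $\widehat{M}$.
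\end{cor}

\begin{proof}
The solution set of a BMI is bilinearly convex by \eqref{eq:compress}. Conversely, suppose $D$ is bilinearly convex. It contains $0$ at some level, and hence at every level, by compression and direct sums. Take $M$ from Theorem \ref{thm:main_bmi}. For a set $S$ of groups, let $z_S$ be the tuple $z$ with the groups outside $S$ replaced by zero, and put
\[
\widehat{M}(z)=\bigoplus_SM(z_S).
\]
Then $\widehat{M}>0$ on $D$. Suppose that $\widehat{M}(Z)>0$. Since $M$ is affine in each group, $M(tZ)$ is a convex combination of the matrices $M(Z_S)$ for every $t\in[0,1]$. So $Z$ lies in the component of $0$ in $\{M>0\}$, which is contained in $D$.
\end{proof}

Finally, separate convexity is not enough to produce a BMI.

\begin{eg}\label{eg:separately_not_bmi}
Take the two groups $(x,w_1,w_2)$ and $(y)$, and write $w=w_1+iw_2$. Let $D$ be the free semialgebraic set defined by
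\[
x^2<1,\qquad xy+yx>2,\qquad w^\ast(y^2-1)w<1.
\]
It is convex in $y$, because $Y\mapsto W^\ast Y^2W$ is a convex function. The first two inequalities imply that
\[
2<2\operatorname{Re}\langle Y\xi,X\xi\rangle\le2\|Y\xi\|
\]
for every unit vector $\xi$. So $Y^2>1$ on $D$, and it follows that $D$ is also convex in $(x,w_1,w_2)$.

Put $\zeta=e_1-\tfrac12e_3\in\C^3$, and let
\[
X=\frac12\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}6&3&0\\3&0&6\\0&6&0\end{pmatrix},\qquad
W=\frac{1}{\sqrt{35}}\,\zeta e_1^\ast.
\]
Then $4X^2=I$ and $\|Y-12X\|=3$, so $XY+YX\ge3$. Since $Y\zeta=6e_1$, we have
\[
W^\ast(Y^2-1)W=\frac{36-5/4}{35}\,e_1e_1^\ast<1.
\]
So this point lies in $D$. Its compression to $\C e_1$ is
\[
(x,w,y)=(1/2,\,1/\sqrt{35},\,6),
\]
which is a boundary point of $D$. The defect spaces of the first group lie in $\C e_3$, and that of $y$ is $\C e_2$, so the dilation is orthogonal. By \eqref{eq:compress}, any bilinear pencil which is positive definite on $D$ is positive definite at this boundary point. Therefore $D$ is not a union of components of the solution set of a BMI.
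\end{eg}

\end{document}
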